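\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}[section]
\newtheorem{observ}[thr]{Observation}

\theoremstyle{definition}
\newtheorem{con}[thr]{Conjecture}

\theoremstyle{remark}
\newtheorem{rem}[thr]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Rational realization of sign patterns with large rank]{Rational realization of sign patterns \\ with large rank: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a real matrix whose nonzero entries lie in a union of $t$ rows and columns.
Shitov proved that, if its rank is at least $t-2$, then some rational matrix has the same
rank and sign pattern. We give a short proof of this theorem in which a low-rank integer
matrix is written down explicitly, by one construction that covers all cases.
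The construction applies more generally to skew-symmetric sign patterns.
\end{abstract}

\maketitle

\section{Introduction}

A sign pattern may have smaller minimum rank over the reals than over the rationals~\cite{Berman, KR}.
Li et al.~\cite{LiEtAl} conjectured that this cannot happen when the real minimum rank is within two of
the term rank, and Shitov~\cite{Shitov} confirmed their conjecture. This note gives a simpler proof of his
theorem. We pass to a skew-symmetric matrix, where the rank is certified by one list of real numbers,
and we show that this list can be replaced by integers standing in the same order.

\section{Preliminaries}

The \textit{sign pattern} of a real matrix $A$ records which of its entries $A_{ij}$ are positive, negative,
and zero. The \textit{term rank} of $A$, or of its pattern, is the least size of a set of rows and columns
containing every nonzero entry. The \textit{minimum rank} of a pattern over $\R$ or $\Q$ is the least
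rank of a matrix over that field with that pattern. We write $e_1,\dots,e_n$ for the standard basis
of $\R^n$ and $\langle u,v\rangle$ for the linear span of $u$ and $v$. A subspace $U\subset\R^n$ is
\textit{isotropic} for a skew-symmetric matrix $M$ if $x^\top My=0$ for all $x,y\in U$.

\begin{con}[{\cite[Conjecture 4.2]{LiEtAl}, proved in~\cite{Shitov}}]\label{conj}
A sign pattern of term rank $t$ and real minimum rank $r\geqslant t-2$ has rational minimum rank $r$.
\end{con}

The proof in~\cite{Shitov}, which is the only earlier one known to us, reduces to $r=t-2$ and then splits
according to the ranks of two blocks of the matrix. One branch solves perturbed linear systems and
passes to a limit; the other uses a lemma on ranks of block matrices and the density of rational points
in rational subspaces. The special case of patterns with $r+2$ columns was also settled by
Arav et al.~\cite{Arav}, who deduce it from the case of rank two by oriented matroid duality.
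The argument below needs no such reduction, case distinction, limit of solutions, or duality theorem.
It only solves single linear equations, each in its own set of unknowns.

Several ingredients are borrowed. The scaling of a vector to zeros and ones, and the final adjustment
of the rank one entry at a time, appear in~\cite{Shitov}. The principle that signs in dimension two are
governed by a linear order underlies the description of patterns of minimum rank two in~\cite{LiEtAl}.
The passage from a rectangular matrix to a skew-symmetric one is standard, and the analogy between
independent sets and isotropic subspaces is developed in~\cite{Bei}.

Section~3 contains the proof, which relies on none of the cited results.
Section~4 checks, for completeness, the known fact that $t-2$ cannot be replaced by $t-3$.

\section{Proof of the result}

Two standard observations will be used.

\begin{observ}\label{obsiso}
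If a real skew-symmetric matrix $M$ has an isotropic subspace $U$ of codimension $r$, then
$\rank M\leqslant 2r$. Equality holds if $U$ is maximal under inclusion.
\end{observ}

\begin{proof}
Isotropy means that $U\subset(MU)^\perp$, so $r\geqslant\dim MU\geqslant\rank M-r$.
Since $x^\top Mx=0$ for all $x$, any vector of $(MU)^\perp$ can be adjoined to $U$ without losing isotropy.
Hence a maximal $U$ satisfies $U=(MU)^\perp\supset\ker M$, and both inequalities become equalities.
\end{proof}

\begin{observ}\label{obsbal}
Suppose that real numbers $c_1,\dots,c_m$ sum to zero, and that each integer $d_i$ has the same sign
($+$, $-$, or $0$) as $c_i$. Then $\sum\lambda_id_i=0$ for some positive integers $\lambda_i$.
\end{observ}

\begin{proof}
If all the $d_i$ vanish, take $\lambda_i=1$. Otherwise both signs occur. Let the positive $d_i$ sum to $\alpha$
and the negative ones to $-\beta$, and take $\lambda_i=\beta$ if $d_i>0$ and $\lambda_i=\alpha$ if $d_i\leqslant0$.
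\end{proof}

The construction is contained in the next statement.

\begin{thr}\label{thrskew}
Let $M$ be a real skew-symmetric matrix of rank $2r$, and let $T$ be a set of $t$ indices such that
$M_{ij}=0$ whenever $i,j\notin T$. If $r\geqslant t-2$, then some integer skew-symmetric matrix $N$
with the sign pattern of $M$ has rank at most $2r$.
\end{thr}

\begin{proof}
1. The span $E$ of the vectors $e_i$ with $i\notin T$ is isotropic and has codimension $t$.
By Observation~\ref{obsiso}, a maximal isotropic subspace containing $E$ has codimension $r\geqslant t-2$.
So it has the form $E\oplus\langle u,v\rangle$, where $u$ and $v$ vanish outside $T$ and are allowed to be
dependent or zero. After adding a generic multiple of $v$ to $u$, we have that $v$ vanishes outside
$J=\{j: u_j\neq0\}\subset T$.

We may assume that $u_j=1$ for all $j\in J$. To arrange this, multiply the $j$th row and column of $M$ by $u_j$
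and divide the $j$th coordinates of $u$ and $v$ by $u_j$. The effect on signs is undone at the end by negating
the $j$th row and column of $N$ whenever the factor was negative.

Put $G=\{(j,k)\in J\times J: M_{jk}>0\}$. The isotropy conditions $u^\top Mv=0$ and
$e_i^\top Mu=e_i^\top Mv=0$ now read
\begin{gather}
\sum_{(j,k)\in G}M_{jk}(v_k-v_j)=0,\label{eqin}\\
\sum_{j\in J}M_{ij}=\sum_{j\in J}M_{ij}v_j=0\qquad\text{for all }i\notin T.\label{eqout}
\end{gather}

2. Define $w_j=|\{k\in J: v_k<v_j\}|$ for $j\in J$, and $w_j=0$ for $j\notin J$. For $j,k\in J$, the integer
$w_k-w_j$ has the same sign as $v_k-v_j$. We construct $N$ so that \eqref{eqin} and~\eqref{eqout} hold with
$N,w$ in place of $M,v$.

Observation~\ref{obsbal}, applied to the terms of~\eqref{eqin}, gives positive integers $N_{jk}$, for $(j,k)\in G$,
with $\sum_G N_{jk}(w_k-w_j)=0$.

Next, fix $i\notin T$, and let $J^+$ and $J^-$ consist of those $j\in J$ for which $M_{ij}$ is positive and negative,
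respectively. By~\eqref{eqout}, the numbers $|M_{ij}|$ have the same sum $s$ over $J^+$ as over $J^-$, and
\[
\sum_{j\in J^-,\,k\in J^+}|M_{ij}M_{ik}|\,(v_k-v_j)=s\sum_{j\in J}M_{ij}v_j=0.
\]
Observation~\ref{obsbal} gives positive integers $\lambda_{jk}$ with $\sum\lambda_{jk}(w_k-w_j)=0$, the sum being
over the same pairs. Therefore the vector
\[
z=\sum_{j\in J^-,\,k\in J^+}\lambda_{jk}(e_k-e_j)
\]
is orthogonal to both $u$ and $w$. As $J^+$ and $J^-$ are both empty or both nonempty, $z$ is positive on $J^+$,
negative on $J^-$, and zero elsewhere. Set $N_{ij}=z_j$ for $j\in J$.

No two of the positions filled so far coincide or are transposes of each other. Fill their transposes
by skew-symmetry, and let every remaining entry be $1$, $-1$, or $0$ according to the sign of the same entry of $M$.

3. The matrix $N$ is skew-symmetric and has the sign pattern of $M$, and by construction $E\oplus\langle u,w\rangle$
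is isotropic for $N$. This subspace still has codimension $r$, because $w$ is constant on $J$ exactly when $v$ is.
By Observation~\ref{obsiso}, $\rank N\leqslant2r$.
\end{proof}

Shitov's theorem, which includes Conjecture~\ref{conj}, follows.

\begin{thr}[{\cite[Theorem 3.6]{Shitov}}]\label{thrmain}
For every real matrix $A$ of term rank $t$ and rank $r\geqslant t-2$, some rational matrix of rank $r$
has the sign pattern of $A$.
\end{thr}

\begin{proof}
Apply Theorem~\ref{thrskew} to $M=\left(\begin{smallmatrix} O & A \\ -A^\top & O \end{smallmatrix}\right)$, with $T$
indexing $t$ rows and columns that cover the nonzero entries of $A$. The result has the form
$N=\left(\begin{smallmatrix} O & B \\ -B^\top & O \end{smallmatrix}\right)$, so $B$ is an integer matrix of rank at most $r$
with the sign pattern of $A$.

Rounding the nonzero entries of $A$ to close enough rationals keeps their signs and keeps a nonzero minor of
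order $r$, so it gives a matrix $C$ of rank at least $r$. Replace the entries of $B$ by those of $C$ one at a time.
Each replacement preserves the sign pattern and moves the rank by at most one, so rank $r$ occurs on the way.
\end{proof}

\begin{rem}
Each use of Observation~\ref{obsbal} involves at most $t^2$ integers of absolute value less than $t$, so the
weights are at most $t^3$. A coordinate of $z$ involves at most $t$ weights. Thus the minimum rank in
Conjecture~\ref{conj} is attained by an integer matrix with entries of absolute value at most $t^4$,
whatever the size of the pattern.
\end{rem}

\section{Optimality of the result}

The sharpness of the bound $t-2$ is shown in~\cite[Section 4]{Shitov}; see also~\cite[Theorem 12]{Arav}.
We check it directly by applying the matroid construction used in~\cite{Berman, Shitov} to the nine-point
configuration of Perles (see~\cite{Ziegler}).

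\begin{thr}
Some real matrix of rank $6$ and term rank $9$ shares its sign pattern with no rational matrix of rank $6$.
\end{thr}

\begin{proof}
Let $x$ be a root of $x^2-3x+1$, and let $p_1,\dots,p_9$ be the columns of
\[
P(x)=\begin{pmatrix}
1&0&0&1&1&0&x&x&1-x\\
0&1&0&1&0&1&0&x&x\\
0&0&1&1&1&1&1&1&1
\end{pmatrix}.
\]
The triples $135$, $245$, $236$, $146$, $137$, $348$, $278$, $189$, $569$, $479$ are dependent; the determinant of the
last one is $x^2-3x+1$. Let $A$ have one row for each minimal dependent set of the $p_j$, listing the coefficients of
a nontrivial dependence on that set. These rows span all the dependences, so $\rank A=6$.

Suppose that a rational matrix $A'$ of rank $6$ has the same sign pattern. Let $q_1,\dots,q_9\in\Q^3$ be the columns of
a matrix whose rows form a basis of $\ker A'$. The rows of $A'$ are dependences among the $q_j$, so every set that is
dependent for the $p_j$ is dependent for the $q_j$. If $p_a,p_b,p_c$ is a basis, then any other $p_d$ belongs to a minimal
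dependent subset of $\{p_a,p_b,p_c,p_d\}$, and the corresponding row of $A'$ expresses $q_d$ through $q_a,q_b,q_c$.
So these three vectors form a basis too, and the two families have the same dependent sets.

After a rational change of basis and rescaling, we have $q_j=p_j$ for $j\leqslant4$. The first nine triples then force
$q_5,\dots,q_9$, in turn, to be proportional to the corresponding columns of $P(y)$ for some $y\in\Q$.
The last triple gives $y^2-3y+1=0$, which is impossible. Finally, the term rank of $A$ is at most $9$, the number of its
columns, and it exceeds $8$ by Theorem~\ref{thrmain}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Arav}
M. Arav, F. J. Hall, Z. Li, H. van der Holst, J. Sinkovic, L. Zhang,
Minimum ranks of sign patterns via sign vectors and duality, arXiv:1312.6048 (2013).

\bibitem{Bei}
X. Bei, S. Chen, J. Guan, Y. Qiao, X. Sun,
From independent sets and vertex colorings to isotropic spaces and isotropic decompositions, arXiv:1904.03950 (2019).

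\bibitem{Berman}
A. Berman, S. Friedland, L. Hogben, U. G. Rothblum, B. Shader,
Minimum rank of matrices described by a graph or pattern over the rational, real and complex numbers,
\textit{Electron. J. Combin.} 15 (2008), R25.

\bibitem{KR}
S. Kopparty, K. P. S. Bhaskara Rao,
The minimum rank problem: a counterexample, arXiv:0708.1707 (2007).

\bibitem{LiEtAl}
Z. Li, Y. Gao, M. Arav, F. Gong, W. Gao, F. J. Hall, H. van der Holst,
Sign patterns with minimum rank 2 and upper bounds on minimum ranks,
\textit{Linear Multilinear Algebra} 61 (2013), 895--908.

\bibitem{Shitov}
Y. Shitov,
Sign patterns of rational matrices with large rank, arXiv:1312.5369 (2013).

\bibitem{Ziegler}
G. M. Ziegler,
Nonrational configurations, polytopes, and surfaces,
\textit{Math. Intelligencer} 30 (2008), no.~3, 36--42.

\end{thebibliography}

\end{document}
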